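\documentclass{jltp}
\usepackage{amsmath,amssymb}

\title{Zurek-Kibble Vortex Densities in Time-Dependent Ginzburg-Landau Theory Beyond the Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\runninghead{}{Vortex Densities Beyond the Gaussian Approximation}

\begin{document}

\maketitle

\begin{abstract}
The vortices left by a continuous transition are usually counted as the zeroes of a Gaussian field. We prove that, for weak thermal noise, this count is asymptotically exact for the full nonlinear Ginzburg-Landau equation in two and three dimensions, with an error bound that is uniform in the volume and the cutoff. We then follow the vortices past the spinodal time. In the infinite plane the Gaussian decay law fails, and their density stays constant. In three dimensions they move by curvature, and initially decay at exactly the Gaussian rate.
\end{abstract}

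\section{INTRODUCTION}

For forty years cosmologists and low-temperature physicists have shared one estimate of the disorder that a continuous transition leaves behind. Kibble\cite{kibble} and Zurek\cite{zurek} argued that a field driven through its critical point at a finite rate can only order over a finite distance, and that roughly one defect survives in each region of that size. This gives a power of the quench rate, but no coefficient.

Rivers\cite{rivers} obtained a coefficient from time-dependent Ginzburg-Landau (TDGL) theory. He identified vortices with the zeroes of the linearised field, and counted them with the Gaussian formula of Halperin, Liu and Mazenko\cite{halperin} at the spinodal time, when that field reaches the groundstates. The result is Zurek's density divided by the square root of a logarithm. For later times he replaced the self-interaction by a self-consistent mass, and found a density falling as $1/t$.

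Lythe and Moro\cite{lythe} had counted kinks in a similar way, and simulations\cite{iba} support the Gaussian count until the field saturates. Chesler, Garc\'{\i}a-Garc\'{\i}a and Liu\cite{chesler} later derived the logarithm for general critical exponents by linear response. None of these calculations bounds the error made by dropping the nonlinearity, which is of order unity at the very time when the count is taken.

The closest rigorous results concern equations with no thermal driving and with fixed coefficients. Hairer, L\^e and Rosati\cite{hlr} showed that a real field with random initial data forms walls on the nodal set of a Gaussian field. Kowalczyk and Lamy\cite{kl} showed that, on a fixed two-dimensional torus, nondegenerate zeroes of a given complex field become vortices. Bethuel, Orlandi and Smets\cite{bos} showed that, on the diffusive time-scale, vortex lines move by curvature and point vortices stand still. C\^ote and C\^ote\cite{cote} extended this to infinitely many vortices, assuming a common bound on the energy in all unit balls. An unbounded random field does not provide such a bound.

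In this article we treat the thermal quench itself, with the noise, the ramp and the cubic term all retained. Section 2 fixes the model and states three results. Section 3 proves the first, that the Gaussian count is exact at formation, in any volume. Section 4 proves the other two, which show that back-reaction invalidates the $1/t$ law for point vortices but initially preserves it for lines. To our knowledge these are the first results of this kind for the nonlinear stochastic equation. Section 5 discusses their bearing on experiment.

We only consider dissipative dynamics with a global $U(1)$ symmetry. The relativistic theory, which occupies the other half of Ref.~\onlinecite{rivers}, is not treated.

\section{CAUSAL SCALES AND THE COUNTING OF VORTICES}

\subsection{The Quench}

In units in which $\xi_0=\tau_0=1$, a field $\phi=(\phi_1,\phi_2)$ in $d=2$ or $3$ dimensions obeys
\[
\partial_t\phi=\nabla^2\phi+(t/\tau_Q)\phi-\lambda|\phi|^2\phi+\eta .
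\]
The noise $\eta$ has constant strength $2T$ and a short-distance cutoff $l_0$. We measure time in units of Zurek's ${\bar t}_Z=\tau_Q^{1/2}$, length in units of ${\bar\xi}_Z=\tau_Q^{1/4}$, and put $u=(\lambda{\bar t}_Z)^{1/2}\phi$. Then
\begin{equation}
du=[\nabla^2u+tu-N(u)]\,dt+\sqrt{2g}\,e^{b^2\nabla^2/2}dW,\qquad N(u)=|u|^2u,
\label{tdgl}
\end{equation}
where $dW$ is two-component space-time white noise and
\[
g=\lambda T\tau_Q^{(4-d)/4},\qquad b=l_0\tau_Q^{-1/4}\in(0,1].
\]
We start from $u=0$ at a time $t_0\leq0$, which may be arbitrarily early.

We let $g\to0$, subject to the condition that for some fixed $\gamma\in(0,1)$
\begin{equation}
\sigma^2\equiv g\int_0^1\frac{d\tau}{(\tau+b^2)^{d/2}}\leq g^{\gamma}.
\label{ginz}
\end{equation}
Here $\sigma^2$ measures the short wavelength thermal fluctuations. For $d=2$, (\ref{ginz}) allows $b$ to be any power of $g$. For $d=3$ and $l_0=O(1)$, $\sigma^4$ is of order $(\tau_Q/\tau_0)(1-T_G/T_c)$, where $T_G$ is the Ginzburg temperature. Thus (\ref{ginz}) is the Ginzburg inequality of Ref.~\onlinecite{rivers}, strengthened by an arbitrarily small power.

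\subsection{Time-scales: The Spinodal Time}

Define
\begin{equation}
L=\ln\frac1g,\qquad t_*^2=L+\Big(\frac d4+\frac32\Big)\ln L,\qquad
\delta=\frac1{t_*},\qquad \Lambda=\ln t_* .
\end{equation}
We shall see that the field saturates within a time $O(\delta\Lambda)$ before $t_*$. Vortex cores then have size $t_*^{-1/2}$ and separation $t_*^{1/2}$, so $\delta$ is the ratio of the two. It is often convenient to use
\begin{equation}
s=t/t_*,\qquad X=x/\sqrt{t_*}.
\label{macro}
\end{equation}
The system is a periodic cube of side $R\geq1$ in the variable $X$, and $R$ may depend on $g$.

\subsection{Length-scales: Zeroes and Vorticity}

We observe the normalised, coarse-grained field
\begin{equation}
{\bar u}=t^{-1/2}e^{l^2\nabla^2/2}u,\qquad l\leq t_*^{-1/2},\quad \max(l,b)\geq g^{1/4}.
\label{coarse}
\end{equation}
The resolution $l$ may lie anywhere in this range, which extends up to the core size.

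Let $h$ be a Lipschitz probability density with compact support in the open unit disc, and define
\begin{equation}
n_h(t)=\big\langle h({\bar u})\,|J_{12}({\bar u})|\big\rangle,\qquad
J_{12}(u)=\partial_1u_1\partial_2u_2-\partial_2u_1\partial_1u_2 .
\end{equation}
This is the total density of line zeroes of Ref.~\onlinecite{rivers}, with $h$ in place of the delta function. By the area formula, it is the mean number of points per unit area of the 1-2 plane at which ${\bar u}=z$, averaged over $z$ with weight $h$. Vortices and antivortices both count positively.

\medskip\noindent{\bf Result I.} {\it Fix $0<\alpha<1$ and let $t^2=t_*^2-2\alpha\ln t_*$. As $g\to0$, uniformly in $R$, $t_0$, $b$ and $l$,}
\begin{equation}
n_h(t)=\frac1{8\pi t_*}\Big[1+O\big(\delta^{\alpha}\Lambda^{1/2}+\delta^{2-2\alpha}+e^{-cR^2}\big)\Big].
\label{res1}
\end{equation}

At these times $|{\bar u}|$ is already close to $1$ outside a vanishing fraction of the volume. Taking $\alpha=2/3$ and $R\to\infty$, and restoring units,
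\begin{equation}
n=\frac{1}{8\pi\xi_0^2}\sqrt{\frac{\tau_0}{\tau_Q\ln(1/g)}}\;\Big[1+O\big(L^{-1/3}(\ln L)^{1/2}\big)\Big].
\label{phys}
\end{equation}
The factor $1/8\pi$ is that of Ref.~\onlinecite{rivers}. The argument of the logarithm is that of Ref.~\onlinecite{chesler}; the two differ because the field saturates at the current minimum of the potential and not the final one.

For later times we use the variables (\ref{macro}) and the vorticity two-form $J(u)=du_1\wedge du_2$. We test it against a smooth, compactly supported $(d-2)$-form $\omega$, that is, a function for $d=2$ and a vector field for $d=3$.

Let $\Psi$ be a centred Gaussian field with two independent components of unit variance. Each has covariance $e^{-|X|^2/8}$, periodised and renormalised if $R$ is finite. Almost surely its zeroes are nondegenerate.\cite{aw} They form a set $\Gamma_1$ of signed points ($d=2$) or oriented curves ($d=3$).

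For $d=2$ put $\Gamma_s=\Gamma_1$ and $s_{max}=\infty$. For $d=3$ and finite $R$, let $\Gamma_s$ move with velocity equal to its curvature vector $\kappa$. It stays smooth and embedded up to a random time $s_{max}>1$.

\medskip\noindent{\bf Result II.} {\it Take any sequence $g\to0$ with $R$ fixed or, if $d=2$, with $R\to\infty$ at any rate. The solutions of (\ref{tdgl}) can be realised on the same probability space as $\Psi$ so that, for every fixed $s\geq1$ and every $\omega$,}
\begin{equation}
\int J({\bar u}(s))\wedge\omega\;\longrightarrow\;\pi\int_{\Gamma_s}\omega
\label{res2}
\end{equation}
{\it in probability, on the event $s<s_{max}$.}

\medskip
In the infinite plane the vortices therefore keep their positions and their density $1/8\pi t_*$ up to any fixed multiple of $t_*$. A self-consistent mass gives $1/8\pi t$ instead, which is too small by the factor $s$.

\medskip\noindent{\bf Result III.} {\it For $d=3$ let ${\cal L}(s)$ be the length of $\Gamma_s$ per unit volume. As $R\to\infty$,}
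\begin{equation}
\langle{\cal L}(1)\rangle\to\frac1{4\pi},\qquad
\Big\langle\frac{d{\cal L}}{ds}(1)\Big\rangle\to-\frac1{4\pi}.
\label{res3}
\end{equation}

These are the value and the slope of the Gaussian law ${\cal L}=1/4\pi s$.

\section{WHY THE GAUSSIAN COUNT IS EXACT AT FORMATION}

\subsection{Two Preliminary Bounds}

For $b>0$ the solution of (\ref{tdgl}) exists for all time, is smooth in $x$, and has finite moments together with its derivatives. We write $\|w\|_q=\langle|w|^q\rangle^{1/q}$. By homogeneity this equals its own volume average, so we can integrate by parts inside it. Working with these norms is what makes our bounds independent of the volume.

Constants $C,c$ may depend on $\gamma,q,\alpha,h$ and on a fixed final time $s_f$, but not on $g,b,l,R$ or $t_0$. We write $A\asymp B$ if $cB\leq A\leq CB$. A quantity is {\it negligible} if it is $O(g^c)$, and so smaller than every power of $\delta$.

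The cubic term satisfies
\begin{equation}
[N(v)-N(V)]\cdot(v-V)=\tfrac12(|v|^2+|V|^2)|v-V|^2+\tfrac12(|v|^2-|V|^2)^2\geq0 .
\label{mono}
\end{equation}
Suppose that $\partial_tw=\nabla^2w+m_1(t)w-m_2(t)[N(p+w)-N(p)]+j$, with $m_2\geq0$. Multiplying by $|w|^{q-2}w$ and averaging gives our first bound,
\begin{equation}
\frac d{dt}\|w\|_q\leq m_1\|w\|_q+\|j\|_q\qquad(q\geq2).
\label{comp}
\end{equation}

The second bound separates off the thermal fluctuations, in the manner of Da Prato and Debussche.\cite{dpd} Let $Z$ solve $dZ=(\nabla^2-1)Z\,dt+\sqrt{2g}\,e^{b^2\nabla^2/2}dW$ with $Z(0)=0$. Let $H_\tau$ be the periodic heat kernel, for which $H_\tau(0)\leq C(1+\tau^{-d/2})$. Then
\begin{equation}
\|Z\|_q\leq C\sigma,\qquad
\|\nabla e^{l^2\nabla^2/2}Z\|_2^2\leq CgH_{l^2+b^2}(0)\leq Cg^{1/4},
\label{Z}
\end{equation}
and both are negligible.

The difference $U=u-Z$ obeys $\partial_tU=\nabla^2U+tU+(t+1)Z-N(U+Z)$. The scalar product of the last three terms with $U$ is at most $-\frac12|U|^4+C(1+t)^2+C|Z|^4$. For $0\leq t\leq s_ft_*$, the moment $m=\|U\|_q^q$ therefore satisfies ${\dot m}\leq-cm^{1+2/q}+Ct_*^{1+q/2}$. Whatever $m(0)$ may be, this gives $m\leq Ct_*^{q/2}$ for $t\geq1$.

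It follows that $v=U/\sqrt t$ obeys, in the variables (\ref{macro}) and for $\frac12\leq s\leq s_f$,
\begin{equation}
\partial_sv=\nabla^2v+\frac s{\delta^2}(1-|v|^2)v-\frac v{2s}+f,\qquad
\|v\|_q\leq C,\quad\|f\|_q\leq L^C\sigma .
\label{veq}
\end{equation}
Here $f=t_*t^{-1/2}[(t+1)Z-N(U+Z)+N(U)]$.

\subsection{Through the Transition: The Field Stays Gaussian}

In this subsection we use the variables $x,t$. Set
\[
t_a^2=L/4,\qquad t_b^2=(1-\gamma/2)L,\qquad t_+=\max(t,0),\quad t_-=\min(t,0).
\]
Let $\psi$ solve (\ref{tdgl}) without its cubic term, and let $P(t,t')=e^{(t^2-t'^2)/2}e^{(t-t')\nabla^2}$ be the linear propagator. For $t'\leq t$, each component of $P(t,t')\psi(t')$ has the non-negative covariance
\begin{equation}
2g\int_{t_0}^{t'}dt''\,e^{t^2-t''^2}H_{2(t-t'')+b^2}(x).
\label{cov}
\end{equation}
Put $t'=t$ and split the integral at $t-t''=1$. The variance $G(t)$ of a component of $\psi$ is then seen to satisfy
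\begin{equation}
G(t)\leq C\big(ge^{t_+^2}+\sigma^2e^{2t_+}\big)\leq Cg^{\gamma/2}\qquad(t\leq t_b).
\end{equation}
For $t'<t$, (\ref{cov}) also gives
\begin{equation}
\|P(t,t')\psi(t')\|_2^2\leq Cg\,e^{t^2-t_-'^2}\big[1+(t-t')^{-1/2}\big].
\label{Ppsi}
\end{equation}

The first correction to $\psi$ is $w_1(t)=-\int_{t_0}^tdt'\,P(t,t')N(\psi(t'))$. By Wick's theorem, the two-point function of $N(\psi)$ is a combination of $G^2G_x$ and $G_x^3$, where $G_x\in[0,G]$ is the covariance at separation $x$. It is therefore at most $CG^2G_x$. Since the kernel of $P$ is positive,
\[
\|P(t,t')N(\psi(t'))\|_2\leq CG(t')\,\|P(t,t')\psi(t')\|_2 .
\]
We integrate over $t'$ using (\ref{Ppsi}). All moments of a cubic polynomial in Gaussian variables are comparable,\cite{janson} so that
\begin{equation}
\|w_1(t)\|_q\leq C\sqrt L\,g^{(1+\gamma)/2}e^{t_+^2/2}\qquad(t\leq t_b).
\end{equation}

Now apply (\ref{comp}) to $w=u-\psi-w_1$, with $p=\psi+w_1$ and $j=N(\psi)-N(\psi+w_1)$. All moments of $\psi$ and $w_1$ are bounded for $t\leq t_b$, so $\|j\|_q\leq C\|w_1\|_{3q}$. Hence $\|w(t_b)\|_q\leq CLg^{(1+\gamma)/2}e^{t_b^2/2}$, and
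\begin{equation}
\|u(t_b)-\psi(t_b)\|_q\leq CLg^{3\gamma/4}.
\label{early}
\end{equation}

Only the noise received before $t_a$ is important. For $t\geq t_b$ define
\[
y(t)=t^{-1/2}P(t,t_a)\psi(t_a).
\]
The variance of $\psi(t_b)-\sqrt{t_b}\,y(t_b)$ is (\ref{cov}) with the integral running from $t_a$ to $t_b$. It is bounded by
\begin{equation}
C\big(ge^{t_b^2-t_a^2}+\sigma^2e^{2t_b}\big)\leq C\big(g^{\gamma/2+1/4}+g^{\gamma-o(1)}\big).
\label{late}
\end{equation}

\subsection{The Roll to the Groundstates}

From now on we use the variables $X,s$. Let $s_b=t_b/t_*$, which exceeds $\frac12$, and let
\begin{equation}
a(s)=\delta^{-1}e^{(s^2-1)/2\delta^2},\qquad \frac{d\ln a}{ds}=\frac s{\delta^2}.
\end{equation}
This grows from $a(s_b)=g^{\gamma/4+o(1)}$ to $a(1)=1/\delta$.

The covariance of $y$ is (\ref{cov}) with $t'=t_a$, divided by $t$. It is a mixture of heat kernels whose times all exceed $ct_*$, and the weight $e^{-t''^2}$ concentrates those times at $2t+O(1)$. For $s_b\leq s\leq1$ we read off three facts.
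\begin{itemize}
\item[(a)] Each component of $y$ has standard deviation $A\asymp a$, and $\|\nabla^ky\|_q\leq Ca$ for $k\leq2$.
\item[(b)] At a given point $y$ and $\nabla y$ are independent. The entries of $\nabla y$ are independent, with variance $\mu A^2$, where $\mu=(4s)^{-1}[1+O(\delta+e^{-cR^2})]$.
\item[(c)] At $s=1$ the covariance of $y/A$ converges, with all its derivatives, to that of $\Psi$.
\end{itemize}
Since $y$ has two components, (a) implies
\begin{equation}
\langle(1+|y|^2)^{-q}\rangle\leq C\min(1,a^{-2})\quad(q\geq2),\qquad
\langle(1+|y|^2)^{-1}\rangle\leq\frac{C\ln a}{a^2}\quad(a\geq3).
\label{small}
\end{equation}

We compare $v$ with
\begin{equation}
V=F(y),\qquad F(z)=z\,(1+|z|^2)^{-1/2}.
\end{equation}
Passing the linear field through the local nonlinear flow in this way is an old idea,\cite{kyg} and is also the basis of Refs.~\onlinecite{hlr,kl}. Our task is to bound its error without any uniform control of $y$.

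We have $\partial_sy=\nabla^2y+(s\delta^{-2}-1/2s)y$ and $F'(y)y=(1-|V|^2)V$. Thus $V$ satisfies (\ref{veq}) with $f$ replaced by
\[
{\cal R}=\frac{|V|^2V}{2s}-\sum_iF''(y)(\partial_iy,\partial_iy).
\]
Because $|F''(z)|\leq C/(1+|z|^2)$, facts (a), (b) and (\ref{small}) give
\begin{equation}
\|{\cal R}\|_q\leq Ca^{2-2/q}\qquad(q\geq2).
\end{equation}

Let $D=v-V$. By (\ref{Z}), (\ref{early}), (\ref{late}) and $|y-F(y)|\leq|y|^3$, the ratio $\|D\|_q/a$ is negligible at $s_b$. So is $\|f\|_q/a$ for all $s\geq s_b$. From (\ref{comp}),
\[
\frac d{ds}\frac{\|D\|_q}a\leq\frac{\|{\cal R}\|_q+\|f\|_q}a .
\]
On integrating, with $ds\leq2\delta^2da/a$, we find
\begin{equation}
\|D\|_q\leq C\delta^2a^{2-2/q}\qquad(q>2,\ 1\leq a\leq1/\delta).
\label{Dq}
\end{equation}

For $q=2$ this argument loses a logarithm, which we cannot afford in Section 4. To recover it we use the fact that the instability survives only in the cores. From (\ref{mono}), on completing the square in $|v|^2-|V|^2$,
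\[
|D|^2-[N(v)-N(V)]\cdot D\leq(1-|V|^2)|D|^2+\tfrac18|D|^4 .
\]
By (\ref{small}), $\|1-|V|^2\|_2\leq C/a$. Using (\ref{Dq}) with $q=4$, and $\delta a\leq1$, we see that $m=\|D\|_2^2$ obeys
\[
\frac{dm}{d\ln a}\leq C\big(a^{-1}\|D\|_4^2+\|D\|_4^4+\delta^2a\sqrt m\big)\leq C\delta^4a^2+m .
\]
At $a=1$ we have $m\leq\|D\|_4^2\leq C\delta^4$. It follows that $m\leq C\delta^4a^2$.

For the gradient, note that
\[
\|(\partial_s-\nabla^2)D\|_2\leq C\delta^{-2}(\|D\|_2+\|D\|_6^3)+\|f-{\cal R}\|_2\leq Ca .
\]
Apply Duhamel's formula on $[s-\delta^2,s]$, over which $a$ changes by less than a factor $3$, together with $\|\nabla e^{\tau\nabla^2}w\|_2\leq C\tau^{-1/2}\|w\|_2$. The outcome is
\begin{equation}
\|D\|_2\leq C\delta^2a,\qquad\|\nabla D\|_2\leq C\delta a\qquad(3\leq a\leq1/\delta).
\label{key}
\end{equation}

\subsection{Counting Zeroes}

In the variable $X$, the coarse-graining in (\ref{coarse}) is over a length at most $\delta$. It changes $V$ by at most $\delta^2\|\nabla^2V\|_2$ in norm, and $\nabla V$ by at most $\delta\|\nabla^2V\|_2$. Since $\|\nabla^2V\|_2\leq Ca$, and the contribution of $Z$ is negligible, (\ref{key}) also holds for ${\bar D}={\bar u}-V$.

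Next, $|F'(z)|\leq(1+|z|^2)^{-1/2}$ and $\det F'(z)=(1+|z|^2)^{-2}$. By (\ref{small}),
\[
\|\nabla V\|_2^2\leq C\Lambda,\qquad\|J_{12}(V)\|_2\leq Ca .
\]
Replacing ${\bar u}$ by $V$ in $\langle h({\bar u})|J_{12}({\bar u})|\rangle$ therefore causes an error of at most
\begin{equation}
C\|\nabla{\bar D}\|_2\big(\|\nabla V\|_2+\|\nabla{\bar D}\|_2\big)+C\|{\bar D}\|_2\|J_{12}(V)\|_2\leq C\delta a\Lambda^{1/2}.
\end{equation}

For $V$ itself we use (b). A $2\times2$ matrix of independent unit Gaussians has $\langle|\det|\rangle=1$. On changing variables from $y$ to $z=F(y)$,
\begin{equation}
\langle h(V)|J_{12}(V)|\rangle=\mu A^2\int d^2z\,h(z)\,\frac{e^{-|F^{-1}(z)|^2/2A^2}}{2\pi A^2}=\frac{\mu}{2\pi}\big[1+O(a^{-2})\big].
\end{equation}
At the time specified in Result I, $a=\delta^{\alpha-1}$ and $s=1-O(\delta^2\Lambda)$. Dividing by $t_*$ to return to the variable $x$ gives (\ref{res1}). This proves Result I.

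\section{WHEN DOES BACK-REACTION MATTER? AFTER THE SPINODAL TIME}

By (c) and Skorokhod's representation theorem, we can realise the solutions so that ${\hat y}=y(1)/A$ converges to $\Psi$ almost surely, locally uniformly with two derivatives. This is the realisation used in Result II.

For $s>1$ the field $V$ is no longer a good approximation, and we follow the energy instead. In this section $o(\Lambda)$ means that the ratio to $\Lambda$ tends to zero in probability.

\subsection{The Energy Balance}

Define
\[
{\cal E}=\tfrac12|\nabla v|^2+{\cal V},\qquad{\cal V}=\frac s{4\delta^2}(1-|v|^2)^2,\qquad{\tilde f}=f-\frac v{2s},
\]
where $\|{\tilde f}\|_2\leq C$. Equation (\ref{veq}) gives
\begin{align*}
\partial_s{\cal E}&=\partial_i(\partial_iv\cdot\partial_sv)-|\partial_sv|^2+{\tilde f}\cdot\partial_sv+{\cal V}/s,\\
\partial_iv\cdot\partial_sv&=\partial_j(\partial_iv\cdot\partial_jv)-\partial_i{\cal E}+\partial_iv\cdot{\tilde f}.
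\end{align*}
Multiply the first identity by a smooth weight $\chi\geq0$, integrate by parts, and use the second. For $s\geq1$ the Cauchy-Schwarz inequality then yields
\begin{equation}
\frac d{ds}\int\chi{\cal E}+\frac12\int\chi|\partial_sv|^2\leq\int(\Theta+2\chi{\cal E})+\frac12\int\Big(\chi+\frac{|\nabla\chi|^2}\chi\Big)|{\tilde f}|^2,
\label{bal}
\end{equation}
where
\[
\Theta=(\partial_s\chi-\nabla^2\chi){\cal E}+\partial_i\partial_j\chi\;\partial_iv\cdot\partial_jv .
\]

At $s=1$, where $a=1/\delta$, we have
\[
{\cal E}(v)\leq2{\cal E}(V)+C\big[|\nabla D|^2+\delta^{-2}(|D|^2+|D|^4)\big].
\]
By (\ref{Dq}) and (\ref{key}) the bracket has {\it bounded} mean, and by (\ref{small}) $\langle{\cal E}(V)\rangle\leq C\Lambda$. Taking $\chi=1$ in (\ref{bal}) and averaging, we obtain
\begin{equation}
\langle{\cal E}(X,s)\rangle\leq C\Lambda\qquad(1\leq s\leq s_f).
\label{mean}
\end{equation}

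Let $Q(X,s)=\min\{1,{\rm dist}(X,\Gamma_s)^2\}$, and let $B$ be any bounded region. We claim that
\begin{equation}
\int_BQ\,{\cal E}=o(\Lambda)\qquad\mbox{at }s=1.
\label{init}
\end{equation}
It suffices to consider ${\cal E}(V)$. At distances greater than a fixed $r$ from $\Gamma_1$, $|{\hat y}|$ is eventually bounded below on $B$, so that ${\cal E}(V)$ stays bounded. The rest of $B$ contributes at most $Cr^2\Lambda|B|$ in the mean. Since $r$ is arbitrary, (\ref{init}) follows.

Our aim is to propagate (\ref{init}), and to show that for every bounded $B$
\begin{equation}
\sup_{1\leq s\leq s_f}\int_BQ\,{\cal E}+\int_1^{s_f}\!ds\int_BQ\,|\partial_sv|^2=o(\Lambda)
\label{conc}
\end{equation}
on the event $s_f<s_{max}$.

\subsection{Finite Systems}

For fixed $R$ we use the weight introduced for deterministic problems by Jerrard and Soner and by Lin.\cite{jsdyn} Take $\chi=\frac12{\rm dist}(X,\Gamma_s)^2$ in a thin neighbourhood of $\Gamma_s$, and extend it smoothly and positively to the rest of the system.

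For $d=2$, near a point of $\Gamma_1$,
\begin{equation}
\Theta=-2{\cal E}+|\nabla v|^2=-2{\cal V}\leq0 .
\label{quad}
\end{equation}

For $d=3$, let $Y$ be the displacement from the nearest point of $\Gamma_s$, and take the neighbourhood so thin that $|\kappa\cdot Y|\leq\frac12$. The Hessian of $\chi$ has eigenvalues $1$, $1$ and $-\kappa\cdot Y/(1-\kappa\cdot Y)$, none greater than $1$. Since the curve moves with velocity $\kappa$, we have $\partial_s\chi=-\kappa\cdot Y$. Hence
\[
\Theta\leq\Big[-2+\frac{(\kappa\cdot Y)^2}{1-\kappa\cdot Y}\Big]{\cal E}+|\nabla v|^2\leq C\chi{\cal E}.
\]

Away from $\Gamma_s$ the bound $\Theta\leq C\chi{\cal E}$ is trivial. The ratio $|\nabla\chi|^2/\chi$ is bounded everywhere, and $\chi\asymp Q$. These constants depend on $\Psi$ but not on $g$. Gronwall's inequality applied to (\ref{bal}), with (\ref{init}), now proves (\ref{conc}).

\subsection{The Infinite Plane}

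This argument fails when $R\to\infty$. The plane contains arbitrarily close pairs of zeroes, and a pair at separation $r$ makes the Gronwall rate as large as $r^{-2}$. However, the nearest such pair typically lies at a distance of order $1/r$. We shall show that, over a short enough time, this distance outweighs the large rate.

We first note that the density of pairs of zeroes of $\Psi$ is bounded at short separation $X$. In the Kac-Rice formula,\cite{aw} the probability density for $\Psi(0)=\Psi(X)=0$ is $O(|X|^{-2})$. Given that event, Taylor's theorem bounds each of the two Jacobians by $C|X|$ times the square of the local $C^2$ norm of $\Psi$. Conditioning on the vanishing of linear functionals does not increase the moments of that norm, so the powers of $|X|$ cancel.

Fix a small $\vartheta>0$. For large integers $k$ put $\rho=\vartheta k$, and write $B_\rho$ for the disc of radius $\rho$ about the origin. Let ${\cal G}_k$ be the event that the zeroes $X_i$ of $\Psi$ in $B_{\rho+1}$ are all more than $4/k$ apart. Its complement has probability at most $C\rho^2k^{-2}=C\vartheta^2$. By Fatou's lemma, the event ${\cal G}$ that infinitely many ${\cal G}_k$ occur has probability at least $1-C\vartheta^2$.

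On ${\cal G}_k$ we construct a weight as follows. Let $\varpi=\exp(-k\sqrt{1+|X|^2})$. Let $\beta_i=\beta(k(X-X_i))$, where $\beta$ is a smooth cutoff equal to $1$ on $B_1$ and supported in $B_2$. Let $\zeta$ be a cutoff equal to $1$ on $B_{\rho-1}$ and supported in $B_\rho$, with derivatives bounded independently of $k$. Set
\begin{equation}
\chi=\zeta^2\Big[\Big(1-\sum_i\beta_i\Big)\varpi+\sum_i\beta_i\,\varpi(X_i)\,k^2|X-X_i|^2\Big].
\end{equation}
The supports of the $\beta_i$ are disjoint, and $\varpi$ varies by a bounded factor on each. With absolute constants, therefore,
\begin{align*}
&\chi\leq Ck^2Q,\qquad\chi+|\nabla\chi|^2/\chi+|\partial_i\partial_j\chi|\leq Ck^2\varpi,\\
&\chi\asymp\varpi\min\{1,k^2{\rm dist}(X,\Gamma_1)^2\}\geq\varpi Q\qquad\mbox{on }B_{\rho-1}.
\end{align*}
In $B_{\rho-1}$ we can use (\ref{quad}) within $1/k$ of a zero, and these bounds elsewhere. This gives $\Theta+2\chi{\cal E}\leq C_0k^2\chi{\cal E}$, with $C_0$ absolute. In the remaining shell, $\Theta+2\chi{\cal E}\leq Ck^2e^{-k(\rho-1)}{\cal E}$.

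Apply Gronwall's inequality on an interval $I=[s_0,s_0+\vartheta/2C_0]$, whose length does not depend on $k$. The growth factor is $e^{\vartheta k^2/2}$. On a fixed disc $B_M$ we have $Q\leq Ce^{(M+1)k}\chi$, once $k$ is large. Thus, on ${\cal G}_k$,
\begin{multline}
\sup_I\int_{B_M}Q{\cal E}+\int_I\int_{B_M}Q|\partial_sv|^2\leq C_k\Big[\int_{B_\rho}Q{\cal E}(s_0)+\int_I\int_{B_\rho}|{\tilde f}|^2\Big]\\
+Ck^2e^{-\vartheta k^2/2+(M+2)k}\int_I\int_{B_\rho}{\cal E},
\label{step}
\end{multline}
where $C_k$ does not depend on $g$. By (\ref{mean}), the last term has mean at most $C\Lambda k^4e^{-\vartheta k^2/2+(M+2)k}$, which is summable over $k$.

Suppose that, on ${\cal G}$, (\ref{init}) holds at time $s_0$ for every bounded $B$. Choose $k_0$ so large that the sum of these means over $k\geq k_0$ is an arbitrarily small multiple of $\Lambda$. Apart from an event of arbitrarily small probability, ${\cal G}$ is covered by finitely many ${\cal G}_k$ with $k\geq k_0$. For each of them the square bracket in (\ref{step}) is $o(\Lambda)$.

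It follows that the left side of (\ref{step}) is $o(\Lambda)$ on ${\cal G}$, for every $M$. In particular our supposition holds again at the end of $I$. Finitely many steps take us from $s=1$ to $s_f$. Letting $\vartheta\to0$ proves (\ref{conc}).

\subsection{From Energy to Vorticity}

We need the following theorem of Jerrard and Soner.\cite{jsjac} Let $v_\delta$ map a bounded open set in $\mathbb R^m$, $m\geq2$, into $\mathbb R^2$, and suppose that
\[
E_\delta=\int\Big[\tfrac12|\nabla v_\delta|^2+\frac{(1-|v_\delta|^2)^2}{4\delta^2}\Big]=O(|\ln\delta|).
\]
Then a subsequence of $J(v_\delta)$ converges, against smooth compactly supported forms, to a measure of total mass at most $C\liminf E_\delta/|\ln\delta|$. In particular, $J(v_\delta)\to0$ wherever the energy is $o(|\ln\delta|)$.

We also use the identity $J(v)-J(v')=\frac12d[(v-v')\times d(v+v')]$. If $B$ contains the support of $\omega$, it gives
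\begin{equation}
\Big|\int[J(v)-J(v')]\wedge\omega\Big|\leq C_\omega\|v-v'\|_{L^2(B)}\|\nabla(v+v')\|_{L^2(B)}.
\label{Jdiff}
\end{equation}
By (\ref{Z}) and (\ref{mean}), $\|{\bar u}-v\|_2\leq C\delta\Lambda^{1/2}$ and $\|\nabla({\bar u}+v)\|_2\leq C\Lambda^{1/2}$. It is therefore enough to prove (\ref{res2}) with $v$ in place of ${\bar u}$.

At $s=1$, (\ref{key}) and (\ref{Jdiff}) allow us to replace $v$ in turn by $V$, for which
\[
J(V)=\frac{A^2}{(1+A^2|{\hat y}|^2)^2}\,J({\hat y}).
\]
As a function of ${\hat y}$, the prefactor tends to $\pi$ times a delta function. Since ${\hat y}\to\Psi$, whose zeroes are nondegenerate, the coarea formula gives (\ref{res2}) at $s=1$.

Now fix $s>1$. Convergence in probability can be tested along subsequences. We may therefore suppose that (\ref{conc}), and (\ref{res2}) at time $1$, hold almost surely. We may also restrict ourselves to the event that the energy at time $s$, in a fixed region $B$ surrounding the support of $\omega$, is at most $K\Lambda$. By (\ref{mean}) its complement has probability $O(1/K)$ for each $g$, and $K$ is arbitrary. For finite $R$ we take $B$ to be the whole system.

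Let $\Phi_{s'}$, $1\leq s'\leq s$, be a smooth family of diffeomorphisms that starts from the identity and carries $\Gamma_1$ to $\Gamma_{s'}$. For $d=2$ it is the identity throughout. Put ${\tilde v}(s')=v(s')\circ\Phi_{s'}$.

By the theorem, a subsequence of $J({\tilde v}(s))$ converges to a measure $J_*$. It is closed, and by (\ref{conc}) it vanishes away from $\Gamma_1$. On each component of $\Gamma_1$ it is therefore a constant multiple of integration over that component. This is immediate for points, and is the constancy theorem\cite{federer} for curves.

To find the multiple, take a test form $\omega'$ that is supported near one component, has non-zero integral over it, and has $d\omega'=0$ near $\Gamma_1$. For a point we use a cutoff function. For a curve we use a cutoff times the differential of an angle along it. If ${\cal J}=d{\tilde v}_1\wedge d{\tilde v}_2$ is the {\it space-time} vorticity, Stokes' theorem gives
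\begin{equation}
\int J({\tilde v}(s))\wedge\omega'-\int J({\tilde v}(1))\wedge\omega'=\pm\int_{1<s'<s}{\cal J}\wedge d\omega' .
\label{stokes}
\end{equation}
Extend ${\tilde v}$ to $0<s'<s+1$ by keeping it constant in time outside $[1,s]$. There ${\cal J}\wedge d\omega'=0$, so the sharp limits of integration in (\ref{stokes}) can be replaced by a smooth cutoff in time.

Since $|\partial_s{\tilde v}|\leq|\partial_sv|+C|\nabla v|$, (\ref{conc}) shows that the space-time energy of ${\tilde v}$ near the support of $d\omega'$ is $o(\Lambda)$. By the theorem with $m=d+1$, the right side of (\ref{stokes}) tends to zero. Each multiple thus keeps its initial value $\pi$. The limit does not depend on the subsequence, and undoing $\Phi_s$ completes the proof of Result II.

\subsection{Why Lines Begin to Decay at the Gaussian Rate}

Under motion by curvature, the length of a curve decreases at the rate $\int|\kappa|^2$. The curvature of Gaussian nodal lines was studied by Berry and Dennis,\cite{bd} and the moment that we need is quickly derived.

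Let ${\sf M}=\nabla\Psi$, a $2\times3$ matrix, and let $e$ be the unit tangent to $\Gamma_1$. Differentiating $\Psi=0$ twice along the curve gives ${\sf M}\kappa=-\partial_e^2\Psi$. Since $\kappa$ is orthogonal to $e$,
\[
|\kappa|^2=\partial_e^2\Psi\cdot({\sf M}{\sf M}^T)^{-1}\partial_e^2\Psi .
\]
The matrix ${\sf M}$ is independent of $\Psi$ and its second derivatives at the same point. As $R\to\infty$, its entries have variance $\frac14$. Given $\Psi=0$, each component of $\partial_e^2\Psi$ has limiting variance $\frac3{16}-\frac1{16}=\frac18$, uniformly in $e$.

By the Kac-Rice formula, the two averages in (\ref{res3}) tend to
\[
\frac1{2\pi}\Big\langle\sqrt{\det{\sf M}{\sf M}^T}\Big\rangle\qquad\mbox{and}\qquad
-\frac1{16\pi}\Big\langle\sqrt{\det{\sf M}{\sf M}^T}\;{\rm tr}({\sf M}{\sf M}^T)^{-1}\Big\rangle .
\]
Let $r_3/2$ be the length of the first row of ${\sf M}$, and $r_2/2$ the distance of the second row from the line spanned by the first. Then $r_3$ and $r_2$ are independent, and are the lengths of unit Gaussian vectors in three and two dimensions. They satisfy $\langle r_3\rangle=2\sqrt{2/\pi}$ and $\langle r_2\rangle=\langle1/r_2\rangle=\sqrt{\pi/2}$.

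Now $\sqrt{\det{\sf M}{\sf M}^T}=r_3r_2/4$, and the second diagonal entry of $({\sf M}{\sf M}^T)^{-1}$ is $4/r_2^2$. By symmetry the first diagonal entry contributes equally. The two brackets are therefore $\frac12$ and $2\langle r_3/r_2\rangle=4$. This proves Result III.

\section{CONSEQUENCES FOR EXPERIMENT}

The clearest prediction is for films. In the limit that we have studied, it makes no difference whether vortices are counted at $t_*$ or at several times $t_*$. Their positions are those of the zeroes of $\Psi$, whose correlations are known\cite{halperin,bd} and are not those of independent points.

The plateau cannot last indefinitely. Vortex mobility is only logarithmically small, and the usual picture of planar coarsening\cite{yurke} suggests that annihilation sets in when $t/t_*$ is of order $\Lambda$. We have not proved this.

For bulk samples, Result III gives the initial slope $d{\cal L}/dt=-4\pi(\xi_0^2/\tau_0){\cal L}^2$. A plane is crossed by $n={\cal L}/2$ lines per unit area, so this is the coefficient in Vinen's equation that Rivers\cite{rivers} obtained from the Gaussian approximation. At the onset of decay it is not an artefact of that approximation. He proposed that so rapid a decay might explain the null result in $^4He$. Since those quenches violate (\ref{ginz}), our analysis does not decide that question.

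In any comparison it should be remembered that the error in (\ref{phys}) falls only as a power of $\ln(1/g)$. Corrections at realistic noise levels may be substantial.

\section{CONCLUSIONS}

Counting Gaussian zeroes gives the correct leading density of vortices in nonlinear TDGL theory. This holds in any volume, for any coarse-graining in a wide range, and throughout the window allowed by the Ginzburg inequality, up to a small power.

What happens next depends on the dimension. Point vortices stop, and the $1/t$ law of self-consistent linearisation fails at leading order, even in the infinite plane. Vortex lines continue to shorten under their own curvature, and the mean square curvature of Gaussian nodal lines is just what is needed to reproduce the Gaussian rate at the outset.

There are limits to what we have shown. After $t_*$ we count net winding on scales that are an arbitrarily small, but fixed, fraction of the vortex separation, so that tightly bound pairs are not excluded. In three dimensions we follow the lines only in a finite system, and only up to their first singularity. Quenches that freeze inside the Ginzburg regime, and the relativistic theory, require other methods.

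\begin{thebibliography}{99}

\bibitem{kibble} T.W.B. Kibble, {\it J. Phys. A} {\bf 9}, 1387 (1976); {\it Phys. Rep.} {\bf 67}, 183 (1980).

\bibitem{zurek} W.H. Zurek, {\it Nature} {\bf 317}, 505 (1985); {\it Phys. Rep.} {\bf 276}, 177 (1996).

\bibitem{rivers} R.J. Rivers, {\it Zurek-Kibble Causality Bounds in Time-Dependent Ginzburg-Landau Theory and Quantum Field Theory} (2001); see also G. Karra and R.J. Rivers, {\it Phys. Rev. Lett.} {\bf 81}, 3707 (1998).

\bibitem{halperin} B.I. Halperin, in {\it Physics of Defects}, Les Houches XXXV (North-Holland, 1981); F. Liu and G.F. Mazenko, {\it Phys. Rev. B} {\bf 46}, 5963 (1992).

\bibitem{lythe} G.D. Lythe, {\it Phys. Rev. E} {\bf 53}, R4271 (1996); E. Moro and G. Lythe, {\it Phys. Rev. E} {\bf 59}, R1303 (1999).

\bibitem{iba} D. Ibaceta and E. Calzetta, {\it Counting defects in an instantaneous quench}, arXiv:hep-ph/9810301.

\bibitem{chesler} P.M. Chesler, A.M. Garc\'{\i}a-Garc\'{\i}a and H. Liu, {\it Phys. Rev. X} {\bf 5}, 021015 (2015).

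\bibitem{hlr} M. Hairer, K. L\^e and T. Rosati, {\it The Allen-Cahn equation with generic initial datum}, arXiv:2201.08426.

\bibitem{kl} M. Kowalczyk and X. Lamy, {\it Generation of vortices in the Ginzburg-Landau heat flow}, arXiv:2211.15773.

\bibitem{bos} F. Bethuel, G. Orlandi and D. Smets, {\it Duke Math. J.} {\bf 130}, 523 (2005); {\it Ann. of Math.} {\bf 163}, 37 (2006).

\bibitem{cote} D. C\^ote and R. C\^ote, {\it Limiting motion for the parabolic Ginzburg-Landau equation with infinite energy data}, arXiv:1512.00175.

\bibitem{aw} J.-M. Aza\"{\i}s and M. Wschebor, {\it Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009), Chapter 6.

\bibitem{dpd} G. Da Prato and A. Debussche, {\it Ann. Probab.} {\bf 31}, 1900 (2003).

\bibitem{janson} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chapter 5.

\bibitem{kyg} K. Kawasaki, M.C. Yalabik and J.D. Gunton, {\it Phys. Rev. A} {\bf 17}, 455 (1978).

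\bibitem{jsdyn} R.L. Jerrard and H.M. Soner, {\it Arch. Rational Mech. Anal.} {\bf 142}, 99 (1998); {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 16}, 423 (1999); F.-H. Lin, {\it Comm. Pure Appl. Math.} {\bf 51}, 385 (1998).

\bibitem{jsjac} R.L. Jerrard and H.M. Soner, {\it The Jacobian and the Ginzburg-Landau energy}, {\it Calc. Var. PDE} {\bf 14}, 151 (2002). For the use of such estimates in space-time see also E. Sandier and S. Serfaty, {\it J. Funct. Anal.} {\bf 211}, 219 (2004).

\bibitem{federer} H. Federer, {\it Geometric Measure Theory} (Springer, 1969), Section 4.1.31.

\bibitem{bd} M.V. Berry and M.R. Dennis, {\it Proc. R. Soc. Lond. A} {\bf 456}, 2059 (2000).

\bibitem{yurke} B. Yurke, A.N. Pargellis, T. Kovacs and D.A. Huse, {\it Phys. Rev. E} {\bf 47}, 1525 (1993); A. Jeli\'c and L.F. Cugliandolo, {\it Quench dynamics of the 2d XY model}, arXiv:1012.0417.

\end{thebibliography}

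\end{document}
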